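# A short proof of the Howard–Raoofi pointwise bounds for perturbed viscous shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Howard–Raoofi theorem on pointwise convergence to a viscous shock plus diffusion waves, for Lax and overcompressive shocks of any amplitude with physical viscosity. All wave interactions are handled by one lemma about an affine function. The proof uses the linear Green function bounds and the standard energy estimate, but no earlier nonlinear stability or decay theorem. The printed statement needs two corrections, and we show by example that both are unavoidable.

## 1. The result

Write $\langle z\rangle=1+|z|$. Consider a standing profile $\bar u(x)\to u_\pm$ of
$$\tilde u_t+F(\tilde u)_x=(B(\tilde u)\tilde u_x)_x,\qquad \tilde u=(\tilde u^I,\tilde u^{II})\in\mathbb R^n,\qquad B=\begin{pmatrix}0&0\\B_{21}&B_{22}\end{pmatrix},$$
where the spectrum of $B_{22}$ has uniformly positive real part. The hypotheses are those of [HR].

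**(A)** After a change of unknown and multiplication by an invertible matrix, the system reads $\tilde A^0U_t+\tilde AU_x=(\tilde BU_x)_x+(0,\tilde g)$. Here $\tilde A^0>0$, $\tilde A_{11}$ and $\tilde A(U_\pm)$ are symmetric, $\tilde B=\operatorname{diag}(0,\tilde b)$ with $\operatorname{Re}\tilde b\ge c>0$, and $\tilde g=O(|U_x|^2)$. No eigenvector of $dF(u_\pm)$ lies in $\ker B(u_\pm)$.

**(H)** $F$, $B$ and these transformations are $C^8$. The eigenvalues of $\tilde A_{11}(\tilde A^0_{11})^{-1}$ are nonzero, of one sign and of constant multiplicity. The eigenvalues $a_1^\pm<\dots<a_n^\pm$ of $dF(u_\pm)$ are real, distinct and nonzero. The nearby profiles joining $u_\pm$ form a smooth manifold $\{\bar u^\delta\}$, with $\delta\in\mathbb R^\ell$ and $\bar u^0=\bar u$.

**(D)** The Evans function has exactly $\ell$ zeros in the closed right half-plane, all at the origin.

The profile is assumed to be of pure Lax or overcompressive type: there are $n+\ell$ incoming characteristics.

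Let $\mathcal O=\{a_j^-<0\}\cup\{a_j^+>0\}$ be the set of outgoing speeds, and put $\mathcal O_0=\mathcal O\cup\{0\}$. For $a\in\mathcal O$, let $A_a,B_a,\Gamma_a$ be $dF,\ B,\ \frac12d^2F$ at the corresponding endstate. Let $l_a,r_a$ be left and right eigenvectors of $A_a$ for $a$, with $l_ar_a=1$. Put $\beta_a=l_aB_ar_a$ and $\gamma_a=l_a\Gamma_a(r_a,r_a)$. (The Taylor factor $\frac12$ is suppressed in [HR].) The diffusion waves of masses $m_a$ are defined by
$$\partial_t\varphi_a+a\,\partial_x\varphi_a+\gamma_a\partial_x(\varphi_a^2)=\beta_a\partial_x^2\varphi_a,\qquad \varphi_a(\cdot,-1)=m_a\cdot(\text{Dirac mass at }0),$$
and $\varphi=\sum_{a\in\mathcal O}\varphi_ar_a$.

Throughout, $\rho=\langle t\rangle^{1/2}$. We use three distances,
$$d=\min\big(\{|x|+t\}\cup\{|x-at|:a\in\mathcal O\}\big),\qquad d_0=\operatorname{dist}(x,t\mathcal O_0),\qquad d_c=\operatorname{dist}(x,t\operatorname{conv}\mathcal O_0).$$
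Thus $d_c\le d_0\le d$. Put $D=\rho+d$, $D_0=\rho+d_0$, $D_c=\rho+d_c$, and
$$W(x,t)=\min\big\{D_c^{-3/2},\ \ D^{-3/2}+\rho^{-1}D^{-3/4}+\rho^{-3/2}D_0^{-1/2}\big\}.$$

**Theorem 1.** *Let $\frac12\le\sigma\le\frac32$. Suppose that $u_0=\tilde u(\cdot,0)-\bar u$ satisfies*
$$\|u_0\|_{H^4}\le E_0,\qquad |u_0|\le E_0\langle x\rangle^{-3/2},\qquad|\partial_xu_0^I|\le E_0\langle x\rangle^{-\sigma},$$
*with $E_0$ small. Then $\tilde u$ exists globally. There are $\delta_*,m_a=O(E_0)$ and a $C^1$ function $\delta(t)$ such that $v=\tilde u-\bar u^{\delta_*}-\varphi-\partial_\delta\bar u^\delta|_{\delta_*}\,\delta(t)$ satisfies*
$$|v|\le CE_0W,\qquad |v_x|\le CE_0(1+t^{-1/2})W_1,$$
$$|\delta|\le CE_0\langle t\rangle^{-1/2},\qquad|\dot\delta|\le CE_0\langle t\rangle^{-1}.$$
*Here $W_1=W+\langle t\rangle^{-3/4}\langle x\rangle^{-3/2}+e^{-\theta t}\langle x\rangle^{-\sigma}$, and $C,\theta>0$ depend only on the system and the profile.*

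### The form stated by Howard and Raoofi

Let $\chi$ be the indicator of $-|a_1^-|t\le x\le|a_n^+|t$, and put
$$\psi_1=\chi\langle t\rangle^{-1/2}\sum_{a\in\mathcal O}(\langle x-at\rangle+t^{1/3})^{-3/4},\qquad \psi_2=\sum_{a\in\mathcal O}(\langle x-at\rangle+t^{1/2})^{-3/2},$$
$$\alpha=\chi\langle t\rangle^{-3/4}\langle x\rangle^{-1/2}.$$
Let $\bar\psi_1\ge\psi_1$ be $\psi_1$ without the term $t^{1/3}$. If $\mathcal O$ is empty, read $\psi_2=(1+|x|+t)^{-3/2}$, since an empty sum could not bound the initial data.

**Corollary 2** (the main theorem of [HR], whose hypotheses give $\sigma=\frac12$). *In addition to the bounds on $\delta$ and $\dot\delta$,*
$$|v|\le CE_0(\psi_1+\psi_2+\alpha),$$
$$|v_x|\le CE_0\,t^{-1/2}\langle t\rangle^{1/2}\big(\bar\psi_1+\psi_2+\alpha+(1-\chi)e^{-\theta t}\langle x\rangle^{-\sigma}\big).$$
*The last term can be dropped if $\sigma=\frac32$.*

*Proof.* We have $\psi_2\asymp D^{-3/2}$. Where $\chi=0$, both $D_c\gtrsim D$ and $\langle x\rangle\gtrsim D$, which gives the claims. Where $\chi=1$, we have $D\lesssim\rho^2$ and $\rho^{-1}D^{-3/4}\lesssim\psi_1+\alpha$. Since $d_0=\min(d,|x|)$, also $\rho^{-3/2}D_0^{-1/2}\lesssim\rho^{-1}D^{-3/4}+\alpha$ there. Finally, $W_1-W\lesssim\alpha$ there. ∎

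This differs from the statement printed in [HR] (arXiv version) in two places.

1. The last term in the bound on $v_x$ is absent there. It occurs in their proof, but is absorbed into $\alpha$ even where $\alpha=0$.
2. Their $\chi$ is the indicator of $[a_1^-t,a_n^+t]$. This agrees with ours when there are outgoing modes on both sides, and their proof uses $-|a_1^-|t$ as we do.

Section 6 shows that the printed statement is false on both counts. Wherever the printed $\chi$ equals $1$, Corollary 2 gives the printed inequalities verbatim.

### Earlier work and what is new

Liu [L1] introduced this asymptotic picture for weak Lax shocks with $B=I$. In that setting Szepessy and Xin [SX] proved stability, and Liu [L2] proved sharp pointwise bounds. Liu and Zeng [LZ] treated weak shocks with physical viscosity.

For large shocks, the linear theory is due to Zumbrun and Howard [ZH] and Mascia and Zumbrun [MZ1]. Raoofi [R] proved $L^p$ decay of $v$. The proof in [HR], the simplest I know of, assumes Raoofi's theorem. It then treats five source types and the diffusion-wave source separately, splitting into cases by the order of the speeds and the position of $x$.

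Howard, Raoofi and Zumbrun [HRZ] obtain sharper bounds between the characteristic rays and on derivatives. They need stronger hypotheses and a considerably longer argument, and we do not reprove those bounds. The recent simplification by Yang and Zumbrun [YZ] concerns orbital stability, without diffusion waves or pointwise bounds.

The new points are these.

* **One interaction estimate.** We bound the Gaussians and the sources by a single algebraic kernel that is stable under convolution. The method of images makes reflected and transmitted signals into straight lines. No ordering of speeds remains to be discussed.
* **Cancellation in the equation.** Liu's cancellation for transversal sources [L1, L2], with the split at time $\sqrt t$ used in [R, HR], is carried out with an explicit corrector of normal-form type. The leading Gaussian terms of the Green function need not be identified.
* **No interaction estimates for $\dot\delta$ or $v_x$.** A fixed local projection defines $\delta$, and an exponentially discounted Duhamel formula gives $v_x$. No time derivatives or second derivatives of the Green function are used.
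* **Fewer inputs.** Raoofi's theorem is not used. Global existence is part of the proof.

The bound on $v$ at the shock also improves from $t^{-3/4}$ to $t^{-1}$, which is optimal by Section 6.

## 2. Quoted results

We use three standard facts, uniformly for small $\delta_*$. The constant $\eta>0$ may decrease, and $M$ may increase, from line to line. Put $\Phi=\partial_\delta\bar u^\delta|_{\delta_*}$, an $n\times\ell$ matrix. Let $Lu=-(A(x)u)_x+(B(x)u_x)_x$ be the linearization about $\bar u^{\delta_*}$, so that $L\Phi=0$.

**(F1) Profiles** ([MZ1, ZH]). As $x\to\pm\infty$, $\partial_x^j\partial_\delta^i(\bar u^\delta-u_\pm)=O(e^{-\eta|x|})$ for $j\le8$, $i\le1$. The vectors $r_a$ and the columns of $\int\Phi\,dx$ form a basis of $\mathbb R^n$. Also $\beta_a>0$.

**(F2) Green function** ([MZ1]; see the summary in [HRZ, §2.2]). For $y\le0$ let
$$\mathcal K(x,\tau;y)=\frac{e^{-\eta x^+}}{\sqrt\tau}\sum_be^{-\frac{(x-b\tau-y)^2}{M\tau}}+\sum_{b>0}\sum_{a\in\mathcal O}\mathbf 1_{|y|\le b\tau}\frac{e^{-\eta(ax)^-}}{\sqrt\tau}\,e^{-\frac{(x-a(\tau+y/b))^2}{M\tau}}.$$
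Here $b$ runs over the $a_k^-$, and $z^\pm=\max(\pm z,0)$. For $y>0$ use the mirror image. The kernel of $e^{L\tau}$ is $H+\Phi(x)e(y,\tau)+\tilde G$, where
$$|\tilde G|\lesssim\mathcal K,\qquad|\tilde G_y|\lesssim\tau^{-1/2}\mathcal K,\qquad|\tilde G_x|\lesssim(1+\tau^{-1/2})\mathcal K,$$
up to *local errors*. These are functions $O(e^{-\eta(|x-y|+\tau)})$ and finitely many Dirac masses in $y$ with weights of that size. Moreover,
$$|e_y(y,\tau)|\lesssim\mathcal K(0,\tau;y),\qquad e(\pm\infty,\tau)=0.$$
The part $H$ is an explicit damped transport, at speeds bounded away from zero, which sees only the first block:
$$\int Hf\,dy=\sum_jh_j(x,\tau)f^I(z_j(x,\tau)),$$
with $|z_j-x|\lesssim\tau$, $|\partial_xz_j|\lesssim1$ and $|h_j|+|\partial_xh_j|\lesssim e^{-\eta\tau}$.

**(F3) Local existence and energy estimate** ([MZ2, Z]; see also [RZ, §5] and [YZ, §2], with the phase set to zero). The perturbation $u=\tilde u-\bar u^{\delta_*}$ exists in $C_tH^4\cap C^1_tH^2$ as long as $\|u\|_{H^4}$ stays small. During that time,
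$$\|u(t)\|_{H^4}^2\lesssim e^{-\eta t}\|u(0)\|^2_{H^4}+\int_0^te^{-\eta(t-s)}\|u(s)\|_{L^2}^2\,ds.$$
This Kawashima-type estimate uses neither (D) nor the type of the shock.

## 3. The interaction lemma

### 3.1 The kernel and the weight

For $R\ge1$ put
$$p_R(z)=R^{1/2}(|z|+R)^{-3/2},\qquad\mu_R(z)=\langle z\rangle^{-1/2}(|z|+R)^{-1}.$$
Then $\int p_R=4$ and $\int\mu_R\lesssim R^{-1/2}$. Also $\mu_R\le p_1\le Rp_R$, and
$$p_R(z+z')\le\langle z'\rangle^{3/2}p_R(z).\tag{1}$$

For $1\le R'\le R$ and $0\le\beta<1$,
$$p_{R'}*p_R\lesssim p_R,\qquad|\cdot|^{-\beta}*p_R\lesssim(|\cdot|+R)^{-\beta},\qquad\mu_R*p_R\lesssim(|\cdot|+R)^{-3/2}.\tag{2}$$
Indeed, let $Z=|z|+R$, and let $h\ge0$ be even and nonincreasing in $|y|$. Splitting at $|y|=Z/2$ gives
$$(h*p_R)(z)\lesssim p_R(z)\int_{|y|\le Z/2}h+h(Z/2).$$
All three bounds follow, using $p_R(z)\le1/Z$ for the second.

Put
$$\Lambda(x,t)=\sum_{a\in\mathcal O_0}p_{\langle t\rangle^{1/2}}(x-at)\asymp\rho^{1/2}D_0^{-3/2}.$$
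Then
$$\langle t\rangle^{-1}p_1\le\langle t\rangle^{-1/2}\Lambda\lesssim W\lesssim\Lambda,\qquad D^{-3/2}\le W\le\langle t\rangle^{-3/4},\qquad W(0,t)\lesssim\langle t\rangle^{-1}.\tag{3}$$
For $W\lesssim\Lambda$, use the second entry of the minimum when $D_0\le C\rho^2$. Otherwise use the first entry and $D_c\ge D_0/2$. The other bounds follow from $\rho\le D_c\le D_0\le D$ and $D(0,t)\asymp\rho^2$.

Define $f^*(x)=\sup_y\langle x-y\rangle^{-3/2}|f(y)|$. The functions $\langle t\rangle,D,D_0,D_c$ are Lipschitz in $(x,t)$ and at least $1$. Hence
$$W(\cdot,s)^*\lesssim\langle t-s\rangle^{3/2}\,W(\cdot,t).\tag{4}$$

### 3.2 Images

Since $x-a(\tau+y/b)=\frac ab\big(\frac{bx}a-b\tau-y\big)$, a scattered Gaussian is a free Gaussian observed at the image point $bx/a$. Accordingly, let $J(x)$ be the set of pairs $(\xi,b)$, with $b$ among the $a_k^-$, of two kinds:

* *direct:* $\xi=x\le0$;
* *image:* $b>0$ and $\xi=bx/a'\ge0$ for some $a'\in\mathcal O$.

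Define
$$k_\tau f(x)=\sum_{(\xi,b)\in J(x)}\int_{y<0}p_{\langle\tau\rangle^{1/2}}(\xi-b\tau-y)|f(y)|\,dy+(\text{mirror terms for }y>0),$$
$$K_\tau f(x)=k_\tau f(x)+p_1(x)\,k_\tau f(0).$$
Then
$$\int\mathcal K(x,\tau;y)|f(y)|\,dy\lesssim K_\tau f(x)\qquad(\tau\ge1).\tag{5}$$
To see this, bound each Gaussian by $p_{\langle\tau\rangle^{1/2}}$. A term of $\mathcal K$ not represented in $J(x)$ carries a factor $e^{-\eta|x|}$. In such a term, (1) lets us replace $x$ by $0$ and keep a factor $p_1(x)$.

### 3.3 The lemma

From now on, $\tau=t-s$ in time integrals.

**Lemma 3.** *Fix $t\ge0$ and $\rho=\langle t\rangle^{1/2}$, and put*
$$\Psi(y,s)=\big(\langle s\rangle^{-3/4}+\rho\,\mu_\rho(s)\big)\Lambda(y,s)+\langle s\rangle^{-1}p_1(y).$$
*Then*

(a) $K_t\mu_\rho\lesssim W(\cdot,t)$;

(b) $\displaystyle\int_0^t\langle\tau\rangle^{-1/2}K_\tau\Psi(\cdot,s)\,ds\lesssim W(\cdot,t)$;

(c) $\displaystyle\big(K_t\langle\cdot\rangle^{-1/2}\big)(0)+\int_0^t\langle s\rangle^{-1/2}\big(K_\tau\Lambda(\cdot,s)\big)(0)\,ds\lesssim\langle t\rangle^{-1/2}$.

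*Proof.* By (3), $p_1(x)W(0,t)\lesssim W(x,t)$, so we may replace $K$ by $k$. By symmetry, consider $y<0$, one pair $(\xi,b)\in J(x)$, and one term $a$ of $\Lambda$. We may take $a\le0$, because on $y<0$ the terms with $a>0$ are smaller than the term with $a=0$.

The signed distance from the source ray to the backward characteristic is the affine function
$$g(s)=\xi-b(t-s)-as.$$
We claim that
$$|g(0)|\gtrsim d,\qquad|g(t)|\gtrsim d_0,\qquad\min_{[0,t]}|g|\gtrsim d_c.\tag{6}$$
For a direct pair, $g(t)=x-at$ and $g(0)=x-bt$. Either $b\in\mathcal O$, or $b>0$ and $|g(0)|=|x|+bt$. For an image pair, $g(0)=\frac b{a'}(x-a't)$ and $g(t)=\xi+|a|t\gtrsim|x|$. This proves the first two bounds. If $d_c>0$, then $g(0)$ and $g(t)$ are both negative for a direct pair and both positive for an image pair. Since $g$ is affine, the third bound follows.

**(a)** By (2), the integral is $\lesssim(|g(0)|+\rho)^{-3/2}\lesssim D^{-3/2}\le W$.

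**(b)** By (2), integrating the term of $\Lambda$ in $y$ gives $O(p_\rho(g(s)))$, because $\max(\langle s\rangle,\langle\tau\rangle)\asymp\rho^2$. The same holds for $p_1$, with $a=0$, when $s\le t/2$. Separating $s\le t/2$ from $s\ge t/2$, we also have
$$\langle\tau\rangle^{-1/2}\big(\langle s\rangle^{-3/4}+\rho\mu_\rho(s)\big)\lesssim m(s):=\mu_\rho(s)+\rho^{-1}s^{-3/4}+\rho^{-3/2}\tau^{-1/2}.$$
So these contributions are bounded by $I=\int_0^tm(s)\,p_\rho(g(s))\,ds$.

Since $\int_0^tm\lesssim\rho^{-1/2}$, we have $I\lesssim(\min|g|+\rho)^{-3/2}$. By (6), this is always $\lesssim D_c^{-3/2}$, and it is $\lesssim D^{-3/2}$ if $g$ is constant. If $g$ is not constant, its slope is one of finitely many nonzero numbers. Then $I$ is bounded by three convolutions in time, and (2) gives
$$I\lesssim(|g(0)|+\rho)^{-3/2}+\rho^{-1}(|g(0)|+\rho)^{-3/4}+\rho^{-3/2}(|g(t)|+\rho)^{-1/2}.$$
By (6), these are the three terms in the definition of $W$. Thus $I\lesssim W$.

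There remains $p_1$ for $s\ge t/2$. By (2), its contribution is bounded by
$$I'=\rho^{-2}\int_0^t\tau^{-1/4}\big(|\xi-b\tau|+\langle\tau\rangle^{1/2}\big)^{-3/2}d\tau.$$
Put $R=\langle\xi\rangle^{1/2}$, so that $R\lesssim|\xi-b\tau|+\langle\tau\rangle^{1/2}$. Using (2), $|\xi|\asymp|x|$ and $D_0\le\rho\langle x\rangle$, we get
$$I'\lesssim\rho^{-2}R^{-1/2}\int_0^\infty\tau^{-1/4}p_R(\xi-b\tau)\,d\tau\lesssim\rho^{-2}\langle x\rangle^{-1/2}\le\rho^{-3/2}D_0^{-1/2}.$$
Also $I'\lesssim d_c^{-3/2}$ by (6). Together with $I'\lesssim\rho^{-3/2}$, this gives $I'\lesssim D_c^{-3/2}$. Thus $I'\lesssim W$.

**(c)** Here $|g(0)|=|b|t$. By (2), both the first term and $\int_0^ts^{-1/2}p_\rho(g(s))\,ds$ are $\lesssim(|b|t+\rho)^{-1/2}$. If $g$ is constant, use $p_\rho(g)\le(|b|t+\rho)^{-1}$ for the latter. ∎

## 4. Linear estimates

### 4.1 The semigroup

The columns of $\Phi$ are linearly independent. So we can fix $\pi\in C_c^\infty(\mathbb R;\mathbb R^{\ell\times n})$ with $\int\pi\Phi\,dx=\mathrm{Id}$, with support and bounds uniform in $\delta_*$. Put
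$$\pi[f]=\int\pi f\,dx,\qquad\Pi f=f-\Phi\,\pi[f],\qquad\kappa(\tau)=1+\tau^{-1/2}.$$

**Lemma 4.** *For $\tau>0$,*
$$|\Pi e^{L\tau}f|\lesssim K_\tau f+e^{-\eta\tau}f^*,\tag{7}$$
$$|\Pi e^{L\tau}f_x|\lesssim\langle\tau\rangle^{-1/2}K_\tau f+\kappa(\tau)e^{-\eta\tau}(|f|+|f_x^I|)^*,\tag{8}$$
$$|\pi[e^{L\tau}f_x]|\lesssim K_\tau f(0)+\kappa(\tau)e^{-\eta\tau}(|f|+|f_x^I|)^*(0),\tag{9}$$
$$|e^{L\tau}f|\lesssim\langle\tau\rangle^{5/2}f^*,\qquad|\partial_xe^{L\tau}f|\lesssim\kappa(\tau)\langle\tau\rangle^{5/2}f^*+e^{-\eta\tau}(f_x^I)^*.\tag{10}$$

*Proof.* Insert (F2). In (8) and (9), integrate by parts in every term except $H$. Since $|f(y)|\le\langle x-y\rangle^{3/2}f^*(x)$, the part $H$ and the local errors give starred terms with a factor $e^{-\eta\tau}$.

The Gaussians satisfy $\int\mathcal K\langle x-y\rangle^j\,dy\lesssim\langle\tau\rangle^j$ for $j\ge0$. Consequently
$$\int|e|\langle y\rangle^{3/2}dy\lesssim\int|e_y|\langle y\rangle^{5/2}dy\lesssim\langle\tau\rangle^{5/2}.$$
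This proves (10). It also shows that $\mathcal K$ contributes only starred terms when $\tau\le1$. For $\tau\ge1$ use (5). The term $\Phi e$ is annihilated by $\Pi$, and it contributes $K_\tau f(0)$ to (9).

Finally, applying $\pi$ or $\Pi$ preserves these bounds. On $\operatorname{supp}\pi$ we have $K_\tau f\lesssim K_\tau f(0)$ and $f^*\lesssim f^*(0)$ by (1). Everywhere, $|\Phi|K_\tau f(0)\lesssim K_\tau f$ and $|\Phi|f^*(0)\lesssim f^*$. ∎

### 4.2 The perturbation equation and the corrector

By (F1) and the inverse function theorem, there are $\delta_*,m_a=O(E_0)$ with
$$\int u_0\,dx=\int(\bar u^{\delta_*}-\bar u)\,dx+\sum_am_ar_a.$$
From now on write $\bar u$ for $\bar u^{\delta_*}$. Put $u=\tilde u-\bar u$ and $w=u-\varphi$. Then $\int w(x,0)\,dx=0$ and $|w(\cdot,0)|\lesssim E_0p_1$. The equations for $\tilde u$, $\bar u$ and $\varphi_a$ give
$$w_t-Lw=(N(u)+S)_x,\tag{11}$$
where
$$\begin{aligned}N(u)={}&-[F(\bar u+u)-F(\bar u)-dF(\bar u)u]+[B(\bar u+u)-B(\bar u)]u_x\\&+[B(\bar u+u)-B(\bar u)-dB(\bar u)u]\bar u_x,\\ S={}&\sum_a\big[(a-A(x))r_a\varphi_a+(B(x)-\beta_a)r_a\partial_x\varphi_a+\gamma_ar_a\varphi_a^2\big].\end{aligned}$$
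The first block $N^I$ contains no derivative of $u$.

By the Hopf–Cole formula, $\varphi_a=\rho^{-1}\phi_a((x-a\rho^2)/\rho)$, where $\phi_a$ and its derivatives are $O(E_0e^{-z^2/M})$. Hence
$$|\partial_x^j(\partial_t+a\partial_x)^i\varphi_a|\lesssim E_0\,\rho^{-1-j-2i}e^{-(x-at)^2/M\rho^2}\lesssim E_0\,\rho^{-j-2i}p_\rho(x-at).\tag{12}$$
The outgoing speeds are distinct and nonzero. So products of different waves are $O(E_0e^{-\eta(|x|+t)})$. So is the error made when a coefficient multiplying $\varphi_a$ is replaced by its value at the corresponding endstate. The same holds for derivatives.

Up to such errors and $O(|\varphi|^3+|\varphi||\varphi_x|)$, the flux $N(\varphi)+S$ therefore equals
$$P=\sum_aP_a,\qquad P_a=(B_a-\beta_a)r_a\,\partial_x\varphi_a+\big(\gamma_ar_a-\Gamma_a(r_a,r_a)\big)\varphi_a^2.$$
By (12),
$$|N(\varphi)+S-P|\lesssim E_0\langle t\rangle^{-1}\Lambda,\tag{13}$$
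$$|P|+|P_x|+|N(\varphi)_x|+|S_x|+|S_{xx}|\lesssim E_0\langle t\rangle^{-1/2}\Lambda\lesssim E_0W.\tag{14}$$

The source $P$ decays too slowly for Lemma 3(b). However, by the choice of $\beta_a$ and $\gamma_a$, both vector coefficients in $P_a$ are annihilated by $l_a$. So they lie in the range of $A_a-a$, and there are constant vectors $c_a,c_a'$ with
$$P_a=(A_a-a)q_a,\qquad q_a=c_a\partial_x\varphi_a+c_a'\varphi_a^2.$$
Consequently
$$(\partial_t-L)q_a-\partial_xP_a=(\partial_t+a\partial_x)q_a+((A-A_a)q_a)_x-(B\partial_xq_a)_x.$$
Put $q=\sum q_a$. By (12),
$$P_x=(\partial_t-L)q+Y,\qquad|q|\lesssim E_0\langle t\rangle^{-1/2}\Lambda,\qquad|Y|\lesssim E_0\langle t\rangle^{-3/2}\Lambda.\tag{15}$$

### 4.3 The forced problem

Let $\omega(t)=\varepsilon e^t$ with $\varepsilon>0$. This term serves only to make the norms in Section 5 finite and continuous. No constant depends on $\varepsilon$ or $T$.

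**Proposition 5.** *Let $\nu\ge E_0$. Suppose that $w_t-Lw=(P+f)_x$ on $[0,T]$, with $w(\cdot,0)$ as above and*
$$|f|\lesssim\nu\big(\langle t\rangle^{-3/4}\Lambda+\langle t\rangle^{-1}p_1+\omega\big),\qquad|f_x^I|\lesssim\nu(W+\omega).$$
*Then $|\Pi w|\lesssim\nu(W+\omega)$ and $|\pi[w]|\lesssim\nu(\langle t\rangle^{-1/2}+\omega)$ on $[0,T]$.*

*Proof.* Fix $t$ and use Duhamel's formula,
$$w(t)=e^{Lt}w(0)+\int_0^te^{L\tau}(P+f)_x(s)\,ds.$$
We use the cutoff $\lambda(z)=\rho/(|z|+\rho)$ once in space and once in time. It satisfies $\lambda(0)=1$ and
$$\lambda\langle z\rangle^{-1/2}=\rho\mu_\rho,\qquad|\lambda'|\langle z\rangle^{-1/2}+(1-\lambda)\langle z\rangle^{-3/2}\le2\mu_\rho.\tag{16}$$

*Initial data.* For $t\le1$ use (10). For $t\ge1$, zero mass gives $w(0)=V_x$ with $|V|\lesssim E_0\langle x\rangle^{-1/2}$. Apply (8) to $(\lambda V)_x$ and (7) to $((1-\lambda)V)_x$. By (16) and Lemma 3(a),
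$$|\Pi e^{Lt}w(0)|\lesssim E_0(K_t\mu_\rho+\rho e^{-\eta t}p_1)\lesssim E_0W.$$
By (9) and Lemma 3(c), $|\pi[e^{Lt}w(0)]|\lesssim E_0\langle t\rangle^{-1/2}$.

*Starred terms and $\omega$.* Every function that appears under a star below is $O(\nu(W+\omega))$, by (3), (14) and (15). By (4), the starred terms contribute $O(\nu(W+\omega))$ after time integration. At $x=0$ this is $O(\nu(\langle t\rangle^{-1}+\omega))$. Since $K_\tau1\lesssim1$ and $\int_0^t\omega\le\omega(t)$, the term $\omega$ in $f$ contributes $O(\nu\omega)$.

*Direct estimates.* We have $|P+f|\lesssim\nu(\langle s\rangle^{-1/2}\Lambda+\omega)$. So (9) and Lemma 3(c) complete the bound on $\pi[w]$. The contribution of $f$ to $\Pi w$ is bounded by (8) and Lemma 3(b).

*The contribution of $P$ to $\Pi w$.* With $\lambda=\lambda(s)$, (15) gives
$$P_x=(\partial_s-L)\big((1-\lambda)q\big)+(\lambda P)_x+\big[\lambda'q+(1-\lambda)Y\big].$$
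The Duhamel integral of the first term is exactly $(1-\lambda(t))q(t)$, and $|\Pi q|\lesssim q^*\lesssim E_0W$. By (14)–(16),
$$|\lambda P|\lesssim E_0\,\rho\mu_\rho(s)\Lambda,\qquad|\lambda'q+(1-\lambda)Y|\lesssim E_0\,\mu_\rho(s)\Lambda\le E_0\langle\tau\rangle^{-1/2}\rho\mu_\rho(s)\Lambda.$$
Apply (8) to the second term and (7) to the third. Lemma 3(b) bounds both by $CE_0W$. ∎

## 5. Proof of Theorem 1

Define $\delta=\pi[w]$ and $v=\Pi w$, so that $u=\varphi+\Phi\delta+v$.

Let the solution exist on $[0,T]$, with $T<\infty$. The set $\{v(t):t\le T\}$ is compact in $L^2$, so there is $X\ge1$ with $\|v(t)\|_{L^2(|x|>X)}\le E_0$ on $[0,T]$. Take any $\varepsilon>0$ so small that $\omega\le X^{-1/2}\langle t\rangle^{-1}$ on $[0,T]$. Put $\Omega=\kappa(t)(W_1+\omega)$ and
$$\zeta(t)=E_0+\sup_{s\le t}\Big(\Big\|\frac v{W+\omega}\Big\|_\infty+\Big\|\frac{v_x}\Omega\Big\|_\infty+\langle s\rangle^{1/2}|\delta|+\|u\|_{H^4}\Big)(s),$$
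where $1/\kappa(0)=0$. Since $\omega\ge\varepsilon$, the function $\zeta$ is finite and continuous. Also $\zeta(0)\lesssim E_0$. We show that, while $\zeta$ is small,
$$\zeta\lesssim\nu:=E_0+\zeta^2.\tag{17}$$

**Step 1: $v$ and $\delta$.** By (3), (12) and the definition of $\zeta$,
$$|\varphi|+|\varphi_x|+|w|\lesssim\zeta(\Lambda+\omega),\qquad|w|+|w_x|\lesssim\zeta\big(\langle t\rangle^{-3/4}+\langle t\rangle^{-1/2}p_1\big).\tag{18}$$
For $t\le1$, the second bound comes from the $H^4$ norm.

Let $Q=N(\varphi+w)-N(\varphi)$. Recall that $N$ vanishes to second order and that $N^I$ contains no derivative. Since $\Lambda\lesssim\langle t\rangle^{-1/2}$,
$$|Q|+|Q_x^I|\lesssim(|\varphi|+|\varphi_x|+|w|)(|w|+|w_x|)\lesssim\zeta^2\big(\langle t\rangle^{-3/4}\Lambda+\langle t\rangle^{-1}p_1+\omega\big).$$
By (11), (13) and (14), Proposition 5 applies with $f=Q+N(\varphi)+S-P$. It gives
$$|v|\lesssim\nu(W+\omega),\qquad|\delta|\lesssim\nu\langle t\rangle^{-1/2}.$$

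**Step 2: $\dot\delta$ and the $H^4$ norm.** Since $L\Phi=0$, we have $\dot\delta=\pi[Lv+(P+f)_x]$. Move all derivatives onto $\pi$. By (3) and (4), $W+\omega\lesssim\langle t\rangle^{-1}$ on $\operatorname{supp}\pi$. Therefore
$$|\dot\delta|\lesssim\sup_{\operatorname{supp}\pi}(|v|+|P+f|)\lesssim\nu\langle t\rangle^{-1}.\tag{19}$$

Next, $\|W\|_{L^2}\lesssim\|\Lambda\|_{L^2}\lesssim1$. Step 1 and the choice of $X$ and $\varepsilon$ give $\|u\|_{L^2}\lesssim\nu$. Then (F3) gives $\|u\|_{H^4}\lesssim\nu$.

**Step 3: $v_x$.** We have $v_t-Lv=h:=(N(u)+S)_x-\Phi\dot\delta$.

By (18), $\|u\|_{W^{1,\infty}}\lesssim\zeta\langle t\rangle^{-1/2}$. Landau's inequality $\|u_{xx}\|_\infty^2\lesssim\|u_x\|_\infty\|u_{xxx}\|_\infty$ then gives $\|u\|_{W^{2,\infty}}\lesssim\zeta\langle t\rangle^{-1/4}$. Also $p_\rho(x-at)\le\langle t\rangle^{1/4}W$ for $a\in\mathcal O$, so $u=\varphi+\Phi\delta+v$ satisfies $|u|+|u_x|\lesssim\zeta\langle t\rangle^{1/4}\Omega$. Hence
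$$|N(u)_x|+|N^I(u)_{xx}|\lesssim(|u|+|u_x|)\,\|u\|_{W^{2,\infty}}\lesssim\zeta^2\Omega.$$
With (14) and (19), this gives $|h|+|h_x^I|\lesssim\nu\Omega$.

Now add $2\theta v$ to both sides of the equation. Duhamel's formula becomes
$$v(t)=e^{-2\theta t}e^{Lt}v(0)+\int_0^te^{-2\theta\tau}e^{L\tau}(2\theta v+h)(s)\,ds.$$
Differentiate in $x$ and apply (10). We have $|v(0)|\lesssim E_0p_1$ and $|v_x^I(0)|\lesssim E_0\langle x\rangle^{-\sigma}$, so the initial term is at most $C_\theta E_0\Omega$. As in (4),
$$(W_1+\omega)(\cdot,s)^*\le C\langle\tau\rangle^{3/2}e^{\theta\tau}(W_1+\omega)(\cdot,t),$$
with $C$ independent of $\theta$. Use $|v_x|\le\zeta\Omega$ for the term $2\theta(v_x^I)^*$ in (10), and $|v|+|h|+|h_x^I|\lesssim\nu\Omega$ for the rest. The integral is then at most $(W_1+\omega)(x,t)$ times
$$C\theta\zeta\int_0^te^{-\eta\tau}\langle\tau\rangle^{3/2}\kappa(s)\,ds+C_\theta\,\nu\int_0^te^{-\theta\tau}\langle\tau\rangle^4\kappa(\tau)\kappa(s)\,ds.$$
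Both integrals are bounded in $t$. Thus
$$|v_x|\le(C_0\theta\zeta+C_\theta\nu)\,\Omega,$$
with $C_0$ independent of $\theta$. Fix $\theta=1/(2C_0)$.

**Conclusion.** The three steps give $\zeta\le\frac12\zeta+C\nu$, which is (17). For small $E_0$, continuity yields $\zeta(T)\lesssim E_0$, uniformly in $T$ and $\varepsilon$. Let $\varepsilon\to0$. Together with (19), this gives all four bounds on $[0,T]$. Since $\|u\|_{H^4}\lesssim E_0$, the solution is global by (F3). ∎

## 6. The two corrections are necessary

This section is not used in the proof. Consider the system
$$\partial_tu_1+c\,\partial_xu_1+\partial_xu_2=0,\qquad\partial_tu_2+\partial_xu_1+c\,\partial_xu_2=\partial_x^2u_2,$$
$$\partial_tu_3+u_3\partial_xu_3=\partial_x^2u_3,$$
with the Lax profile $\bar u=(0,0,-2\tanh x)$. It is the direct sum of a dissipative symmetric system with constant coefficients and a stable Burgers shock. Its speeds are $c-1$, $c+1$, and $\mp2$ at $u_\pm$. All hypotheses hold for $c=\frac12$ and for $c=2$.

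**The extra term in the bound on $v_x$.** Take $c=\frac12$, so that the two definitions of $\chi$ agree. Perturb only $u_1$, by
$$u_1(x,0)=\epsilon(1+x^2)^{-3/4}\sin\big((1+x^2)^{11/20}\big).$$
Its $j$th derivative is $O(\epsilon\langle x\rangle^{-3/2+j/10})$, so the hypotheses of [HR] hold.

The quantity $z=\partial_xu_1+u_2$ solves $z_t+cz_x+z=u_2$. By Theorem 1, $u_2=O(\langle x\rangle^{-3/2})$ for $t\le1$. Therefore
$$\partial_xu_1(x+c,1)=e^{-1}\partial_xu_1(x,0)+O(\langle x\rangle^{-3/2}).$$
This has size $|x|^{-7/5}$ along a sequence $x\to\infty$. The printed bound would make it $O(|x|^{-3/2})$.

**The interval defining $\chi$.** Take $c=2$. The printed interval is $[t,3t]$, so the printed bound asserts that $v=O(t^{-3/2})$ on $|x|\le1$.

Let $h$ solve the heat equation with $h(x,0)=\epsilon(1+x^2)^{-1/4}$. By Hopf–Cole,
$$u_1=u_2=0,\qquad u_3=-2\partial_x\log\big(e^x(1+h(x+2t,t))+e^{-x}\big)$$
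is a solution with admissible data. On $|x|\le1$,
$$u_3=\bar u_3(x+\xi(t))+O(t^{-3/2}),\qquad\xi(t)=\tfrac12\log(1+h(2t,t))\asymp t^{-1/2}.$$
The requirements $v\to0$ and $\delta\to0$ force $\delta_*=0$. Hence
$$v_3=(\xi-\delta)\bar u_3'+\tfrac12\xi^2\bar u_3''+O(t^{-3/2}).$$
Since $\bar u_3'$ and $\bar u_3''$ are linearly independent, $\sup_{|x|\le1}|v|\gtrsim t^{-1}$ for large $t$, whatever the choice of $\delta(t)$. This contradicts the printed bound. It also shows that the rate $t^{-1}$ at the shock in Theorem 1 is optimal.

## References

[HR] P. Howard, M. Raoofi, *Pointwise asymptotic behavior of perturbed viscous shock profiles*, Adv. Differential Equations 11 (2006); arXiv:math/0503638.

[HRZ] P. Howard, M. Raoofi, K. Zumbrun, *Sharp pointwise bounds for perturbed viscous shock waves*, J. Hyperbolic Differ. Equ. 3 (2006); arXiv:math/0508626.

[L1] T.-P. Liu, *Nonlinear stability of shock waves for viscous conservation laws*, Mem. Amer. Math. Soc. 56 (1985).

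[L2] T.-P. Liu, *Pointwise convergence to shock waves for viscous conservation laws*, Comm. Pure Appl. Math. 50 (1997).

[LZ] T.-P. Liu, Y. Zeng, *Shock waves in conservation laws with physical viscosity*, Mem. Amer. Math. Soc. 234 (2015).

[MZ1] C. Mascia, K. Zumbrun, *Pointwise Green function bounds for shock profiles of systems with real viscosity*, Arch. Ration. Mech. Anal. 169 (2003).

[MZ2] C. Mascia, K. Zumbrun, *Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems*, Arch. Ration. Mech. Anal. 172 (2004).

[R] M. Raoofi, *$L^p$ asymptotic behavior of perturbed viscous shock profiles*, J. Hyperbolic Differ. Equ. 2 (2005); arXiv:math/0408227.

[RZ] M. Raoofi, K. Zumbrun, *Stability of undercompressive viscous shock profiles of hyperbolic–parabolic systems*, J. Differential Equations 246 (2009); arXiv:math/0702429.

[SX] A. Szepessy, Z. Xin, *Nonlinear stability of viscous shock waves*, Arch. Ration. Mech. Anal. 122 (1993).

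[YZ] Z. Yang, K. Zumbrun, *Orbital stability of undercompressive viscous shock waves under $L^1\cap H^4$ perturbation*, arXiv:2501.18789.

[Z] K. Zumbrun, *Stability of large-amplitude shock waves of compressible Navier–Stokes equations*, Handbook of Mathematical Fluid Dynamics III (2004).

[ZH] K. Zumbrun, P. Howard, *Pointwise semigroup methods and stability of viscous shock waves*, Indiana Univ. Math. J. 47 (1998).
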